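\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\sharpP}{\#\mathsf{P}}
\DeclareMathOperator{\posslp}{PosSLP}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of the Conditional Hardness of PosSLP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
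\maketitle

\begin{abstract}
$\posslp$ asks whether a straight-line program outputs a positive integer. B\"urgisser and Jindal proved that if the constructive univariate radical conjecture holds and $\posslp\in\BPP$, then $\NP\subseteq\BPP$. We give a short, self-contained proof of their theorem. Following Plaisted, we encode a 3SAT formula by a polynomial whose roots are roots of unity. The formula is then decided by comparing the values of the radical of this polynomial at the two fixed points $0$ and $3$. This needs no isolation of satisfying assignments, no estimates on real roots, and no sampling.

The same construction shows that the conjecture implies $\NP\subseteq\BPP$ without any assumption on $\posslp$, and even that it yields a randomized polynomial time algorithm for \#3SAT.
\end{abstract}

\section{Introduction}

\subsection{Straight-line Programs}

How hard is it to compare two integers? If their digits are available, one scan suffices. But a few multiplications can produce an integer with far too many digits to write down, and the comparison must then work with the instructions that produce it.

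A \emph{straight-line program} (SLP) of \emph{length} $\ell$ is a list of instructions that starts from $a_0=1$ and $a_1=x$ and forms each of $a_2,\dots,a_\ell\in\Z[x]$ as the sum, difference or product of two earlier terms. It \emph{computes} $a_\ell$. The least length of an SLP computing $f$ is denoted by $\tau(f)$. An SLP that never uses $x$ computes an integer.

\subsection{PosSLP and Related Work}

\begin{problem}[$\posslp$]
The input is an SLP for an integer. Determine whether this integer is positive.
\end{problem}

Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen \cite{ABKM09} introduced this problem. They showed that polynomial time with a $\posslp$ oracle decides the same Boolean languages as polynomial time on constant-free Blum--Shub--Smale machines over the reals. They also placed $\posslp$ in the counting hierarchy. See \cite{Mei26} for recent work on upper bounds and \cite{BDJ24} for variants of the problem.

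A conditional lower bound was obtained by B\"urgisser and Jindal \cite{BJ23}. It concerns the \emph{radical} $\rad(f)$ of a nonzero $f\in\Z[x]$, which is the product of the distinct irreducible factors of $f$ and is determined up to sign. Their hypothesis is the following algorithmic form of a conjecture of Dutta, Saxena and Sinhababu \cite{DSS22}.

\begin{conjecture}[Constructive univariate radical conjecture \cite{BJ23}]\label{conj:rad}
The bound $\tau(\rad(f))\le\poly(\tau(f))$ holds for all nonzero $f\in\Z[x]$. Furthermore, for some $\epsilon>0$, a randomized polynomial time algorithm turns any SLP of length $s$ for $f$ into an SLP of length $\poly(s)$ for $\rad(f)$, with failure probability $O(s^{-1-\epsilon})$.
\end{conjecture}

\subsection{Our Results}

Our contribution is a simpler proof of the main theorem of \cite{BJ23}, including the extension to integer multiples noted there. It is given in Sections~\ref{sec:prelim} and~\ref{sec:main}.

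\begin{thm}[{\cite[Theorem 1.2]{BJ23}}]\label{thm:main}
Under Conjecture~\ref{conj:rad}, $\posslp\in\BPP$ implies $\NP\subseteq\BPP$. This remains true if the algorithm in the conjecture only returns an SLP for some nonzero integer multiple of $\rad(f)$.
\end{thm}

Apart from elementary algebra, the proof uses only the $\NP$-completeness of 3SAT and Chebyshev's bound $O(n\log n)$ on the $n$th prime \cite{HW08}. A few more lines, in Section~\ref{sec:radicals}, give a stronger consequence of the conjecture.

\begin{thm}\label{thm:count}
Under Conjecture~\ref{conj:rad}, the number of satisfying assignments of a 3SAT formula can be computed in randomized polynomial time with error probability at most $1/3$.
\end{thm}

\subsection{Proof Ideas}

The proof in \cite{BJ23} starts from a reduction of Perrucci and Sabia \cite{PS07}, based on Chebyshev polynomials. It yields a sum of squares whose real roots encode the \emph{satisfying} assignments of a formula. The radical changes sign at these roots, and the main task is to detect a sign change. This takes the Valiant--Vazirani theorem, two trigonometric estimates on the gaps between roots, and the analysis of a random grid point.

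\paragraph{Proof idea for Theorem~\ref{thm:main}:}
We encode the \emph{falsifying} assignments instead. They form a union over the clauses, so a product of clause polynomials describes them, and a product introduces no extraneous complex roots. The radical of our product is a divisor of $x^M-1$ for a suitable $M$, and it is a proper divisor exactly when the formula is satisfiable. Dropping a root from $x^M-1$ does not change the absolute value at $0$, but at least halves the absolute value at $3$. So one comparison of integers detects a missing root, wherever that root lies.

\paragraph{Proof idea for Theorem~\ref{thm:count}:}
The logarithmic derivative of the radical at $0$ is the sum of the inverses of the missing roots. Each satisfying assignment contributes $\pm1$ to this sum, and duplicating the variables makes all the signs positive.

\paragraph{Origin of the ideas:}
The encoding of assignments by roots of unity is due to Plaisted \cite{Pla77,Pla84}, and it also underlies \cite{PS07,BJ23}. The product over the clauses goes back to him as well: he showed that it is $\NP$-hard to decide whether $x^M-1$ fails to divide a product of sparse polynomials. Section~\ref{sec:prelim} is a version of his construction, with full proofs. Karpinski and Shparlinski \cite{KS99} proved the closely related result that testing a sparse polynomial for square-freeness is $\NP$-hard. Plaisted's encoding was applied to counting problems in \cite{GKS96}, and extracting sums over roots from a logarithmic derivative is classical (see \cite{PN26} for a recent use in lower bounds). We use none of these results as a black box. What we add is the observation that the conjecture should be applied to Plaisted's product, after which two evaluations finish the proof.

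\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclotomic Polynomials}

We write $\ord(\zeta)$ for the multiplicative order of a complex root of unity $\zeta$. The $d$th cyclotomic polynomial $\Phi_d(x):=\prod_{\ord(\zeta)=d}(x-\zeta)$ is monic and has integer coefficients.

\begin{lem}\label{lem:cyc}
Given a square-free integer $d\ge1$ and an integer $k\ge1$, one can construct an SLP for $\Phi_d(x^k)$ in time $\poly(d,\log k)$.
\end{lem}

\begin{proof}
Start from $\Phi_1=x-1$ and apply, once for each prime factor $p$ of $d$, the identity $\Phi_{ep}(x)=\Phi_e(x^p)/\Phi_e(x)$, which holds when $p\nmid e$. Each $\Phi_e$ that occurs has at most $d$ roots, all of modulus one, so its coefficients have absolute value at most $2^d$. Long division therefore gives the coefficients of $\Phi_d$ in time $\poly(d)$. The SLP builds these coefficients from their binary expansions, computes $x^k$ by repeated squaring, and applies Horner's rule.
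\end{proof}

\subsection{Roots of Unity and 3SAT Formulas}\label{subsec:encoding}

Let $W$ be a 3SAT formula in the variables $X_1,\dots,X_n$, where $n\ge1$. Each clause has at most three literals. After deleting repeated literals and tautological clauses, no variable occurs twice in a clause. We identify an assignment with the set $S\subseteq\{1,\dots,n\}$ of indices of its true variables.

Let $p_1,\dots,p_n$ be the first $n$ primes, and put
\[
 M:=p_1\cdots p_n,\qquad U:=\{\zeta\in\CC\mid \zeta^M=1\}.
\]
Each $\zeta\in U$ defines the assignment $S(\zeta):=\{i\mid p_i\text{ divides }\ord(\zeta)\}$. Every assignment $S$ arises in this way, namely from the $\zeta$ of order $\prod_{i\in S}p_i$. Hence the set $Z_W:=\{\zeta\in U\mid S(\zeta)\text{ falsifies }W\}$ has the property
\begin{equation}\label{eq:sat}
 W\text{ is satisfiable}\iff Z_W\ne U.
\end{equation}
For a clause $C$, let $N_C$ be the product of the $p_i$ for which $X_i$ occurs in $C$ with either sign. Let $D_C$ be the product of the $p_i$ for which $X_i$ occurs negated in $C$. Empty products equal $1$. Define
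\[
 F_W(x):=\prod_{C\text{ a clause of }W}\Phi_{D_C}\bigl(x^{M/N_C}\bigr).
\]

\begin{lem}\label{lem:F}
An SLP for $F_W$ can be constructed from $W$ in polynomial time, and
\[
 \rad(F_W)=\pm\prod_{\zeta\in Z_W}(x-\zeta).
\]
\end{lem}

\begin{proof}
Since $p_n=O(n\log n)$, the primes can be found in polynomial time, and both $D_C\le p_n^3$ and $\log M\le n\log p_n$ are polynomially bounded. Lemma~\ref{lem:cyc} gives the first assertion.

Fix a clause $C$. All roots of $\Phi_{D_C}(x^{M/N_C})$ lie in $U$, because $D_C$ divides $N_C$. Let $\zeta\in U$ have order $d$. As $M$ is square-free, $\zeta^{M/N_C}$ has order $d/\gcd(d,M/N_C)=\gcd(d,N_C)$. Therefore
\[
 \Phi_{D_C}\bigl(\zeta^{M/N_C}\bigr)=0\iff\gcd(d,N_C)=D_C .
\]
The right-hand side says that, among the variables of $C$, the assignment $S(\zeta)$ makes exactly the negated ones true. This means that $S(\zeta)$ falsifies $C$. Taking the union over all clauses, we see that the set of complex roots of $F_W$ is $Z_W$. Since $F_W$ is monic, its radical is, up to sign, the monic polynomial having each of these roots once.
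\end{proof}

\section{\texorpdfstring{$\NP$}{NP}-hardness of PosSLP}\label{sec:main}

\begin{lem}\label{lem:test}
Let $R=c\cdot\rad(F_W)$ for a nonzero integer $c$, and put
\[
 \Delta:=(3^M-1)^2R(0)^2-R(3)^2 .
\]
Then $\Delta>0$ if $W$ is satisfiable, and $\Delta=0$ otherwise.
\end{lem}

\begin{proof}
Lemma~\ref{lem:F} gives $|R(0)|=|c|$ and $|R(3)|=|c|\prod_{\zeta\in Z_W}|3-\zeta|>0$. Since $3^M-1=\prod_{\zeta\in U}|3-\zeta|$, we get
\[
 \frac{(3^M-1)\,|R(0)|}{|R(3)|}=\prod_{\zeta\in U\setminus Z_W}|3-\zeta| .
\]
Every factor on the right is at least $2$. By \eqref{eq:sat}, the product exceeds $1$ if $W$ is satisfiable, and is the empty product $1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a 3SAT formula $W$, proceed as follows.
\begin{enumerate}
\item Construct an SLP for $F_W$ by Lemma~\ref{lem:F}. The algorithm of Conjecture~\ref{conj:rad} fails with probability at most $1/6$ on all SLPs longer than some constant. If necessary, pad the SLP beyond this length with multiplications by $1$.
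\item Run that algorithm, and let $R$ be the polynomial computed by its output. (Reject if the output is not an SLP.)
\item Construct an SLP for $\Delta$. This takes two copies of the SLP for $R$, with $0$ and $3$ in place of $x$, and $O(\log M)$ further instructions, since $3^M$ is obtained by repeated squaring.
\item Run a $\BPP$ algorithm for $\posslp$, with error probability at most $1/6$, on this SLP. Accept if and only if it reports $\Delta>0$.
\end{enumerate}
All steps take polynomial time. With probability at least $2/3$, the polynomial $R$ is a nonzero integer multiple of $\rad(F_W)$ and the report in Step~4 is correct. In that event, Lemma~\ref{lem:test} shows that we accept exactly when $W$ is satisfiable. Thus 3SAT lies in $\BPP$, and so $\NP\subseteq\BPP$.
\end{proof}

\begin{remark}\label{rem:zero}
By Lemma~\ref{lem:test}, Step~4 only has to decide whether $\Delta\neq0$. Deciding whether an SLP computes the integer $0$ is in $\coRP$ unconditionally, by a theorem of Sch\"onhage \cite{Sch79} (see also \cite{ABKM09}). So the hypothesis $\posslp\in\BPP$ can be deleted from Theorem~\ref{thm:main}, also in the version for integer multiples.
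\end{remark}

\section{Complexity of Radicals}\label{sec:radicals}

This section is not needed for Theorem~\ref{thm:main}. We show that the number $\#V$ of satisfying assignments of a 3SAT formula $V$ can be read off from an SLP for a single radical. In other words, constructing SLPs for radicals is $\sharpP$-hard.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $V$ have the variables $X_1,\dots,X_k$, where $k\ge1$. For each $i\le k$, add a variable $X_{k+i}$ and the clauses $X_i\lor\lnot X_{k+i}$ and $\lnot X_i\lor X_{k+i}$. The resulting formula $W$ has $\#V$ satisfying assignments, and each has even cardinality. We apply Section~\ref{subsec:encoding} to $W$ and put $R:=\rad(F_W)$.

Fix an assignment $S$. Each $\zeta\in U$ with $S(\zeta)=S$ is uniquely a product $\prod_{i\in S}\omega_i$ with $\ord(\omega_i)=p_i$, and all such products occur. Hence
\[
 \sum_{\zeta\in U,\ S(\zeta)=S}\zeta^{-1}=\prod_{i\in S}\ \sum_{\ord(\omega)=p_i}\omega^{-1}=(-1)^{|S|}.
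\]
Using Lemma~\ref{lem:F} and $\sum_{\zeta\in U}\zeta^{-1}=0$, we obtain
\[
 \frac{R'(0)}{R(0)}=-\sum_{\zeta\in Z_W}\zeta^{-1}=\sum_{\zeta\in U\setminus Z_W}\zeta^{-1}=\sum_{S\text{ satisfies }W}(-1)^{|S|}=\#V .
\]
As $R(0)=\pm1$, this says that $\#V=R(0)R'(0)$.

Steps 1 and 2 in the proof of Theorem~\ref{thm:main} produce an SLP for $R$ with probability at least $5/6$. Executing it in the ring $\Z[x]/(2^{k+1},x^2)$ takes polynomial time and yields $R(0)$ and $R'(0)$ modulo $2^{k+1}$. This determines $\#V$, because $0\le\#V\le2^k$.
\end{proof}

\section{Conclusion and Open Questions}

The theorem of B\"urgisser and Jindal follows from Plaisted's encoding and one comparison of two integers. The argument also shows that the collapse $\NP\subseteq\BPP$ is caused by Conjecture~\ref{conj:rad} alone. So the conjecture is false if $\NP\not\subseteq\BPP$, and evidence for the hardness of $\posslp$ has to come from elsewhere. We close with two questions.
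\begin{enumerate}
\item Is $\posslp$ $\NP$-hard under randomized reductions, either unconditionally or under a hypothesis that is not known to imply $\NP\subseteq\BPP$? The method of \cite{BJ23} uses only the signs of the radical on a real interval, so it may still be useful here.
\item Our proofs use only the algorithmic half of Conjecture~\ref{conj:rad}. Does the bound $\tau(\rad(f))\le\poly(\tau(f))$ alone, or the original conjecture of \cite{DSS22}, imply that $\NP$ has Boolean circuits of polynomial size?
\end{enumerate}

\end{document}
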